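\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Zp}{\Z_p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\E}{\mathbf E}

\title[Digits of modular inverses]{Digits of inverses and rational functions modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the analogue of Gelfond's sum-of-digits problem for the modular hyperbola when the modulus is a prime power $p^k$ with $k\geq 3$. The digit sums of a residue and of its inverse are jointly equidistributed in residue classes, with a power saving that is uniform in $p$ and $k$. The result holds for any number of rational functions, in arbitrary bases, and comes from a correlation bound for automatic sequences. We also prove a joint local limit theorem for the binary digit sums.
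\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article concerns the statistical independence of the digits of a residue $a$ modulo $q$ from those of its inverse $\bar a$. For the last binary digits this is D.~H.~Lehmer's problem, which is solved by Kloosterman sums; see the survey \cite{Shp}. We treat statistics that depend on all the digits at once, such as the digit sum modulo $m$ studied by Gelfond \cite{Gel}.

We first fix the setting. Let $s_g(n)$ be the sum of the digits of $n$ in base $g\geq 2$. Throughout, $p$ is a prime and
\[q=p^k,\qquad k\geq 3.\]
For $x\in\Zp$, let $[x]\in\{0,\dots,q-1\}$ be its residue modulo $q$. Fix $r\geq 2$ and rational functions $R_j=A_j/B_j$ with $A_j,B_j\in\Z[x]$ for $1\leq j\leq r$, and put
\[D_q=\{0\leq a<q\mid p\nmid B_1(a)\cdots B_r(a)\}.\]
We call $R_i$ and $R_j$ \emph{unrelated} if $1,R_i,R_j$ are linearly independent. The basic example is $R_1=x$, $R_2=1/x$.

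\begin{thmA}\label{T:A}
Suppose that $R_1,\dots,R_r$ are pairwise unrelated. Let $g_j\geq 2$ and $m_j\geq 1$ be integers with $(m_j,g_j-1)=1$. Then there is $\delta>0$ such that, for all integers $c_1,\dots,c_r$,
\[\#\{a\in D_q\mid s_{g_j}([R_j(a)])\equiv c_j\ (\mathrm{mod}\ m_j)\text{ for all }j\}=\frac{\#D_q}{m_1\cdots m_r}+O(q^{1-\delta}).\]
The exponent $\delta$ and the implied constant are independent of $p$ and $k$.
\end{thmA}

\begin{remark}
\begin{enumerate}
\item In particular,
\[\sum_{0<a<q,\ p\nmid a}(-1)^{s_2(a)+s_2(\bar a)}\ll q^{1-\delta}\]
with absolute constants. Expansion into additive characters does not prove this. The Fourier $L^1$-norm of the Thue--Morse sequence on $[0,q)$ is about $q^{0.40}$ \cite{FM}. It enters twice, while a Kloosterman sum saves only $q^{1/2}$.
\item Kim and Lee \cite[Theorem D]{KL} prove, for every modulus, that bounded functions of $a/q$ and $\bar a/q$ are decorrelated if their total variation is $O(q^\theta)$ with $\theta<1$. The underlying bilinear estimate is due to Shkredov \cite{Shk} for primes; for general moduli a related estimate was found independently by El-Baz, Str\"ombergsson and Wu \cite{ESW}. This covers functions of the leading $\theta$-fraction of the digits. It gives no information on a digit sum modulo $m$, which any one digit can change.
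\item Our method does not reach the moduli $q=p$ and $q=p^2$, and we leave these cases open.
\end{enumerate}
\end{remark}

Theorem~\ref{T:A} is deduced from the following bound. Recall that a sequence $f$ is \emph{$g$-automatic} if its $g$-kernel, the set of sequences $n\mapsto f(g^en+c)$ with $e\geq0$ and $0\leq c<g^e$, is finite.

\begin{thmA}\label{T:B}
Let $f_j$ be a $g_j$-automatic sequence for $1\leq j\leq r$. Suppose that
\begin{enumerate}
\item $R_1$ and $R_j$ are unrelated for each $j\geq 2$,
\item $f_1$ has mean zero on every infinite arithmetic progression.
\end{enumerate}
Then there is $\delta>0$ such that, uniformly in $p$ and $k\geq 3$,
\[\sum_{a\in D_q}f_1([R_1(a)])\cdots f_r([R_r(a)])\ll q^{1-\delta}.\]
\end{thmA}

The closest earlier result is that of Drappeau and M\"ullner \cite{DM}. They bound the correlation of one automatic sequence with an additive character of a rational function, for general moduli and also for incomplete sums. In Theorem~\ref{T:B} every factor is automatic. Taking $R_j=1/(x+h_j)$ with distinct $h_j$, we see for example that the Thue--Morse and Rudin--Shapiro sequences along modular inverses have small correlations of every order.

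In base two we can also prescribe the digit sums exactly.

\begin{thmA}\label{T:C}
Suppose that $1,R_1,\dots,R_r$ are linearly independent, and put $L=\log_2q$. Let $q\to\infty$ through prime powers $p^k$ with $k\geq 3$ and $D_q\neq\emptyset$. Then, uniformly in the integers $c_1,\dots,c_r$,
\begin{multline*}
\frac{\#\{a\in D_q\mid s_2([R_j(a)])=c_j\text{ for all }j\}}{\#D_q}\\
=\Big(\frac{2}{\pi L}\Big)^{r/2}\exp\Big(-\frac2L\sum_{j=1}^r\big(c_j-\tfrac L2\big)^2\Big)+o(L^{-r/2}).
\end{multline*}
\end{thmA}

Thus the Hamming weights of $a$ and $\bar a$ are asymptotically independent in total variation. When $p$ is fixed, the functions need not be rational. Let $\Zp\langle x\rangle$ be the ring of power series over $\Zp$ whose coefficients tend to zero.

\begin{thmA}\label{T:D}
Fix $p$. Theorems~\ref{T:A} and~\ref{T:B} hold for $R_1,\dots,R_r\in\Zp\langle x\rangle$, with $D_q=\{0,\dots,q-1\}$, linear independence taken over $\Q_p$, and constants allowed to depend on $p$.
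\end{thmA}

For odd $p$ this applies, for instance, to $a$ and $(1+p)^a$ modulo $p^k$.

The proof runs as follows. Let $P$ be a power of $p$ near $q^{1/3}$. Along a progression of difference $q/P$, each $R_j$ is linear modulo $q$, with slope $R_j'(a)$. This is the classical linearization of $p$-adic stationary phase. We cut the digits of $[R_2(a)],\dots,[R_r(a)]$ into boundedly many short blocks. Each block is almost invariant under a Bohr set of shifts, so one use of the Cauchy--Schwarz inequality removes it. The idea of removing digit blocks one at a time until a Gowers norm remains is due to Spiegelhofer \cite{Spi}, building on the carry arguments of Mauduit and Rivat \cite{MR}. The bounds for those norms are due to Konieczny \cite{Kon} and to Byszewski, Konieczny and M\"ullner \cite{BKM}.

The main point is to find shifts that fix a given block and still move the leading digits of $[R_1(a)]$ in any prescribed way. They exist for most $a$ because $R_j'/R_1'$ is not constant (Lemma~\ref{L:shifts}). We then take $R_1(a)$ as the variable. In this coordinate, two further families of shifts remove the lower digits of $[R_1(a)]$, and no Diophantine relation between $p$ and the bases is needed.

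Section~\ref{S:notation} contains the definitions and the $p$-adic lemmas, and \S\ref{S:box} bounds the box averages that remain at the end of the argument. The main estimate is Proposition~\ref{P:main} in \S\ref{S:main}. Theorems~\ref{T:A}, \ref{T:B} and~\ref{T:D} are derived in \S\ref{S:equi}, and Theorem~\ref{T:C} in \S\ref{S:local}.

\section{Notation and definitions}\label{S:notation}

\subsection{}
We write $e(x)=\exp(2\pi ix)$, $\|x\|$ for the distance from $x\in\R$ to $\Z$, $\cC$ for complex conjugation, and $\E$ for a uniform average. The Haar probability measure on $\Zp$ is $\vol$, and $|\cdot|_p$ is the usual absolute value. A function is \emph{$1$-bounded} if its values lie in the closed complex unit disc.

\subsection{Digital families}
A \emph{$g$-family} is a finite set $\cF$ of $1$-bounded sequences on $\Z_{\geq0}$ with the following property. For $F\in\cF$ and $0\leq c<g$, the sequence $n\mapsto F(gn+c)$ equals $zF'$ for some $F'\in\cF$ and $|z|\leq 1$. The $g$-kernel of a $1$-bounded $g$-automatic sequence is a $g$-family. So is the one-element set $\{e(\alpha s_g)\}$, for any real $\alpha$.

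\begin{lm}\label{L:blocks}
Let $\cF$ be a $g$-family and let $1=G_0\leq G_1\leq\dots\leq G_t$ be powers of $g$. Every $f\in\cF$ is a sum of at most $(\#\cF)^t$ functions of the form
\[n\longmapsto F(\fl{n/G_t})\prod_{i=0}^{t-1}\varphi_i\big(\fl{n/G_i}\bmod G_{i+1}/G_i\big),\]
where $F\in\cF$ and the $\varphi_i$ are $1$-bounded.
\end{lm}

\begin{proof}
Iterating the definition gives $f(n)=\sum_{F\in\cF}\varphi_F(n\bmod G_1)F(\fl{n/G_1})$ with $1$-bounded $\varphi_F$. Now use induction on $t$.
\end{proof}

\subsection{Admissible tuples}
Let $\cD\subset\Zp$ be a union of classes modulo $p$, and let $d\geq 1$ be an integer. A tuple of functions $R_j:\cD\to\Zp$ $(1\leq j\leq r)$ with derivatives $R_j':\cD\to\Zp$ is \emph{$d$-admissible} if the following hold.
\begin{itemize}
\item[(T)] For $a\in\cD$ and $h\in p\Zp$,
\[R_j(a+h)\equiv R_j(a)+hR_j'(a)\ (\mathrm{mod}\ h^2),\qquad R_j'(a+h)\equiv R_j'(a)\ (\mathrm{mod}\ h).\]
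\item[(V)] Each $R_j$ takes every value at most $d$ times.
\item[(N)] For $j\geq 2$, $(u,v)\in\Zp^2\smallsetminus\{0\}$ and $\varepsilon>0$,
\[\vol\big\{a\in\cD\ \big|\ |uR_1'(a)-vR_j'(a)|_p\leq\varepsilon\max(|u|_p,|v|_p)\big\}\leq d\,\varepsilon^{1/d}.\]
\end{itemize}

\begin{lm}\label{L:small}
Let $W_1,\dots,W_m\in\Zp\langle x\rangle$, and let $\Delta\neq0$ be an $m\times m$ minor of their coefficient matrix. Choose $d_0\geq1$ such that all their coefficients of index $>d_0$ have absolute value $<|\Delta|_p$. If $\max_i|u_i|_p=1$, then for every $\varepsilon>0$,
\[\vol\Big\{a\in\Zp\ \Big|\ \Big|\sum_iu_iW_i(a)\Big|_p\leq\varepsilon\Big\}\leq d_0\,(\varepsilon/|\Delta|_p)^{1/d_0}.\]
\end{lm}

\begin{proof}
We may assume $\varepsilon<|\Delta|_p$. By Cramer's rule, the largest coefficient of $W=\sum u_iW_i$ has absolute value $w\geq|\Delta|_p$, and this value occurs only at indices $\leq d_0$. Weierstrass preparation gives $|W(a)|_p=w\prod_i|a-\rho_i|_p$ on $\Zp$, with at most $d_0$ roots $\rho_i\in\overline\Q_p$. So $|W(a)|_p\leq\varepsilon$ forces $|a-\rho_i|_p\leq(\varepsilon/|\Delta|_p)^{1/d_0}$ for some $i$. A ball meets $\Zp$ in a set whose measure is at most its radius.
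\end{proof}

\begin{lm}\label{L:adm}
Suppose that $R_1$ and $R_j$ are unrelated for each $j\geq2$.
\begin{enumerate}
\item If $R_j=A_j/B_j$ and $B=B_1\cdots B_r$, the tuple is $d$-admissible on $\cD=\{a\in\Zp\mid p\nmid B(a)\}$, for some $d$ independent of $p$.
\item If all $R_j\in\Zp\langle x\rangle$, the tuple is $d$-admissible on $\Zp$ for some $d$.
\end{enumerate}
\end{lm}

\begin{proof}
In both cases $R_j(a+h)$ is a power series in $h$ with coefficients in $\Zp$, which gives (T). The $R_j$ are not constant, so (V) follows from the degree in case (1) and from Strassmann's theorem in case (2). The derivatives $R_1'$ and $R_j'$ are linearly independent. In case (2), apply Lemma~\ref{L:small} to them. In case (1), apply it to the polynomials $B^2R_1',B^2R_j'\in\Z[x]$. Then $\Delta$ is a fixed non-zero integer, $|\Delta|_p\geq1/|\Delta|$, and $d_0$ may be any positive upper bound for the degrees.
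\end{proof}

\begin{lm}\label{L:push}
Let the tuple be $d$-admissible and let $1\leq j\leq r$.
\begin{enumerate}
\item If $|R_j'(a_0)|_p=p^{-\nu}$ and $m>\nu$, then $R_j$ maps $a_0+p^m\Zp$ bijectively onto $R_j(a_0)+p^{m+\nu}\Zp$, multiplying distances and measures by $p^{-\nu}$.
\item For $E\subset\{0,\dots,q-1\}$,
\[\vol\{a\in\cD\mid [R_j(a)]\in E\}\leq2d\,(\#E/q)^{1/(d+1)}.\]
\end{enumerate}
\end{lm}

\begin{proof}
By (T), $|R_j(a)-R_j(a')|_p=p^{-\nu}|a-a'|_p$ on the ball in (1). Counting residue classes shows that the map is onto and scales measures as stated.

For (2), the set where $|R_j'|_p\leq\varepsilon$ has measure at most $d\varepsilon^{1/d}$ by (N). Its complement is a disjoint union of balls as in (1). By (1) and (V), the complement contributes at most $d\,\#E/(\varepsilon q)$. Take $\varepsilon=(\#E/q)^{d/(d+1)}$.
\end{proof}

\section{Box averages of digital sequences}\label{S:box}

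\subsection{Definition}
Let $\ell,N\geq1$. For $n^0,n^1\in\{0,\dots,N-1\}^\ell$ and $\omega\in\{0,1\}^\ell$, put $n_\omega=n_1^{\omega_1}+\dots+n_\ell^{\omega_\ell}$ and $|\omega|=\sum_i\omega_i$. For a sequence $F$, define
\[\Lambda_{\ell,N}(F;x)=\E_{n^0,n^1}\prod_\omega\cC^{|\omega|}F(x+n_\omega),\qquad
\Lambda_{\ell,N,X}(F)=\E_{0\leq x<X}\Lambda_{\ell,N}(F;x).\]
The number $\Lambda_{\ell,N}(F;x)$ is non-negative, since the average over $n_1^0,n_1^1$ is a squared absolute value.

Let $\psi_1,\dots,\psi_\ell$ be $1$-bounded functions of $n\in\{0,\dots,N-1\}^\ell$, with $\psi_i$ independent of $n_i$. Applying the Cauchy--Schwarz inequality once for each variable gives the standard box inequality
\begin{equation}\label{E:box}
\Big|\E_nF(x+n_1+\dots+n_\ell)\prod_{i=1}^\ell\psi_i(n)\Big|^{2^\ell}\leq\Lambda_{\ell,N}(F;x).
\end{equation}

\subsection{Automatic sequences}
We use the following theorem of Byszewski, Konieczny and M\"ullner \cite{BKM}. \emph{If an automatic sequence $F$ has mean zero on every infinite arithmetic progression, then each of its Gowers norms on $[0,Y)$ is bounded by a negative power of $Y$.} Explicitly, put $F_Y=F\mathbf 1_{[0,Y)}$. For every $m$ there is $c\in(0,1]$ such that
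\begin{equation}\label{E:BKM}
\sum_{x\in\Z,\ h\in\Z^m}\ \prod_{\omega\in\{0,1\}^m}\cC^{|\omega|}F_Y(x+\omega\cdot h)\ll Y^{m+1-c}.
\end{equation}

\begin{lm}\label{L:auto}
Let $F$ be as above and fix $\ell$. For every sufficiently small $\gamma>0$, we have $\Lambda_{\ell,N,X}(F)\ll N^{-\gamma}$ when $X\asymp N^{1+\gamma}$.
\end{lm}

\begin{proof}
Put $Y=X+\ell N$ and $C(h)=\sum_x\prod_\omega\cC^{|\omega|}F_Y(x+\omega\cdot h)$ for $h\in\Z^\ell$. Let $\mu$ be the distribution of $n^1-n^0$, so that $\mu(h)\leq N^{-\ell}$. By positivity and the Cauchy--Schwarz inequality,
\[X\Lambda_{\ell,N,X}(F)\leq\sum_{x\in\Z}\Lambda_{\ell,N}(F_Y;x)=\sum_h\mu(h)C(h)\leq N^{-\ell/2}\Big(\sum_h|C(h)|^2\Big)^{1/2}.\]
The last sum is the left side of \eqref{E:BKM} with $m=\ell+1$. Hence $\Lambda_{\ell,N,X}(F)\ll(X/N)^{\ell/2}X^{-c/2}$, and any $\gamma\leq c/(\ell+2)$ works.
\end{proof}

\subsection{The binary digit sum}
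Theorem~\ref{T:C} needs a bound that is uniform in a real parameter. We obtain it from Konieczny's recursion on carries \cite{Kon}.

\begin{lm}\label{L:binary}
For each $\ell$ there is $c>0$ such that
\[\Lambda_{\ell,N,X}(e(\alpha s_2))\ll_\ell N^{-c\|\alpha\|^2}\]
for all $\alpha\in\R$, all powers $N$ of $2$, and all $X\geq N$.
\end{lm}

\begin{proof}
Write $F=e(\alpha s_2)$. For an integer $Y\geq0$ and a vector $\mathbf c=(c_\omega)$ with entries in $\{0,\dots,\ell\}$, put
\[A_\lambda(Y,\mathbf c)=\E_{x,n^0,n^1}\prod_\omega\cC^{|\omega|}F(2^\lambda Y+x+n_\omega+c_\omega),\]
where all $2\ell+1$ variables run over $[0,2^\lambda)$. Let $a_\lambda=\sup_{Y,\mathbf c}|A_\lambda(Y,\mathbf c)|$. For $N=2^\lambda$, positivity gives $\Lambda_{\ell,N,X}(F)\leq2a_\lambda$.

Fix $\mu$ with $2^\mu>\ell$ and put $m=2\mu+2$. Let $\lambda\geq m$, and condition on the residues $\tilde x,\tilde n^0,\tilde n^1$ of the variables modulo $2^m$. The conditional average is a number of modulus one times $A_{\lambda-m}(Y,\mathbf c')$, where
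\[c_\omega'=\fl{(\tilde x+\tilde n_\omega+c_\omega)/2^m}\leq\ell.\]
Consider the two choices
\[\tilde x=2^\mu(2^b-\ell),\qquad\tilde n_i^0=0,\qquad\tilde n_i^1=2^\mu\qquad(b=\mu,\ \mu+1).\]
Both give $\mathbf c'=0$. The digit sum of $\tilde x+\tilde n_\omega+c_\omega$ is $s_2(c_\omega)+s_2(2^b-\ell+|\omega|)$. When $b$ passes from $\mu$ to $\mu+1$, it increases by one if $|\omega|<\ell$ and is unchanged if $|\omega|=\ell$. So the two factors of modulus one have ratio $e(\pm\alpha)$. Therefore
\[a_\lambda\leq\big(1-2^{-m(2\ell+1)}(2-|1+e(\alpha)|)\big)\,a_{\lambda-m}.\]
Since $2-|1+e(\alpha)|\gg\|\alpha\|^2$, iteration proves the lemma.
\end{proof}

\section{The main estimate}\label{S:main}

\subsection{Statement and parameters}
Let $(R_j)$ be $d$-admissible on $\cD$. Let $f_j$ belong to a $g_j$-family $\cF_j$, and write $g=g_1$. In this section, implied constants depend only on $d$, $r$, the $g_j$ and the $\#\cF_j$, and $q$ is large in terms of these. Put
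\[P=p^{\fl{k/3}},\qquad Q=q/P,\qquad\ell=2+200d(r-1).\]
Then $q^{1/5}\leq P\leq q^{1/3}$ and $P^2\mid Q$. Let $N$ be the largest power of $2$ with $N\leq P^{1/(20d)}$, so that $N^{200d}\geq q$. Given $\gamma\in(0,1]$, let $M$ be the largest power of $g$ with $M\leq q/N^{1+\gamma}$, and put $X=\lceil q/M\rceil\asymp N^{1+\gamma}$.

\begin{prop}\label{P:main}
We have
\[\int_\cD\prod_{j=1}^rf_j([R_j(a)])\,da\ll N^{-\gamma}+N^{-1/(d+1)}+\max_{F\in\cF_1}\Lambda_{\ell,N,X}(F)^{1/2^\ell}.\]
\end{prop}

The proof occupies the rest of the section.

\subsection{Cutting the digits into blocks}
Let $M_0$ be the least power of $g$ with $M_0\geq PN^3$. Since $g^2P^2N^8\leq q$, we have
\begin{equation}\label{E:sizes}
PN^2\leq M_0/N,\qquad PN^2M_0\leq M/N.
\end{equation}
Apply Lemma~\ref{L:blocks} to $f_1$ with the cut points $1,M_0,M$. For $j\geq2$, let $K_j$ be the least power of $g_j$ with $K_j\geq N$, and apply the lemma to $f_j$ with the cut points $K_j^i$, $0\leq i\leq200d$. The last of these is at least $q$.

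It therefore suffices to bound the integral of
\begin{equation}\label{E:term}
F(\fl{[R_1(a)]/M})\prod_{\kappa=1}^\ell\phi_\kappa(a)\qquad(F\in\cF_1),
\end{equation}
where the $\phi_\kappa$ are $1$-bounded and have the following forms.
\begin{itemize}
\item $\phi_1$ is a function of $[R_1(a)]\bmod M_0$.
\item $\phi_2$ is a function of $\fl{[R_1(a)]/M_0}\bmod M/M_0$.
\item For $\kappa\geq3$, $\phi_\kappa$ is a function of $\fl{[R_j(a)]/G}\bmod K_j$. Here $j\geq2$ and the power $G$ of $K_j$ are determined by $\kappa$.
\end{itemize}
Call $\kappa\geq3$ \emph{active} if $G<q$. If $\kappa\geq3$ is not active, then $\phi_\kappa$ is constant. For active $\kappa$, define the Bohr set
\[Z_\kappa=\Big\{z\in\Z\ \Big|\ |z|\leq\frac PN,\ \Big\|\frac{Qz}{GK_j}\Big\|\leq\frac1{K_jN}\Big\}.\]

\begin{lm}\label{L:carry}
For active $\kappa$ there is a set $E_\kappa\subset\{0,\dots,q-1\}$ with $\#E_\kappa\ll q/N$ such that
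\[\fl{[n+Qz]/G}\equiv\fl{n/G}\ (\mathrm{mod}\ K_j)\]
for all $z\in Z_\kappa$ and all $0\leq n<q$ outside $E_\kappa$.
\end{lm}

\begin{proof}
Let $E_\kappa$ consist of the $n$ within $q/N$ of $0$ or $q$, together with, if $G\geq N$, the $n$ within $G/N$ of a multiple of $G$. As $G<q$, this set has the stated size. For $n\notin E_\kappa$ we have $[n+Qz]=n+Qz$. Moreover $Qz\equiv w\pmod{GK_j}$ for an integer $w$ with $|w|\leq G/N$, and $w=0$ if $G<N$. Hence $\fl{(n+w)/G}=\fl{n/G}$.
\end{proof}

\subsection{The choice of shifts}
Call $a\in\cD$ \emph{good} if $|R_1'(a)|_p\geq1/N$ and if, for every active $\kappa$ and every $0\leq n<N$, there are $y\in\Z$ and $z\in Z_\kappa$ with
\begin{equation}\label{E:good}
nM\leq[QR_1'(a)y]\leq nM+M/N,\qquad R_j'(a)y\equiv z\ (\mathrm{mod}\ P).
\end{equation}
By (T) and $N<P$, this property depends only on $a$ modulo $P$.

\begin{lm}\label{L:shifts}
The points of $\cD$ that are not good have measure $O(N^{-1/d})$.
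\end{lm}

\begin{proof}
By (N), the condition $|R_1'(a)|_p\geq1/N$ fails on a set of measure $O(N^{-1/d})$.

Fix an active $\kappa$. Divide $[0,P)$ into $N$ equal intervals and $\R/\Z$ into $K_jN$ equal arcs. The pigeonhole principle gives a set $A\subset\{0,\dots,P-1\}$ with
\[A-A\subset Z_\kappa,\qquad\#A\geq P/(K_jN^2)\gg P/N^3.\]
This set does not depend on $a$. Put $\widehat A(v)=\sum_{z\in A}e(vz/P)$. For $a\in\cD$ and $y\in\Z/P\Z$, let $m_a(y)$ be the number of pairs $(z,z')\in A^2$ with $z-z'\equiv R_j'(a)y\pmod P$. By orthogonality, for $u\in\Z$,
\[T_a(u):=\sum_{y\bmod P}m_a(y)\,e\Big(\frac{uR_1'(a)y}P\Big)=\sum_{\substack{v\bmod P\\ vR_j'(a)\equiv uR_1'(a)\ (\mathrm{mod}\ P)}}|\widehat A(v)|^2.\]
In particular $T_a(u)\geq0$ and $T_a(0)\geq(\#A)^2$.

Let $\sigma_a$ be the image of the probability measure $m_a/T_a(0)$ under the map $y\mapsto[QR_1'(a)y]/q\in\R/\Z$. Its Fourier coefficients are $T_a(u)/T_a(0)$. Suppose that \eqref{E:good} has no solution for some $n$. Then $\sigma_a$ gives no mass to an interval of length $\rho=M/(Nq)\gg N^{-3}$. By the Erd\H os--Tur\'an inequality, for a suitable $U\asymp1/\rho$ independent of $a$ and $n$,
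\begin{equation}\label{E:ET}
\sum_{1\leq u\leq U}T_a(u)\gg\rho\,(\#A)^2.
\end{equation}

On the other hand, $|u|_p\geq1/U$ for $1\leq u\leq U$. So by (N), each congruence $vR_j'(a)\equiv uR_1'(a)\pmod P$ holds on a set of measure $O((U/P)^{1/d})$. Parseval's identity then gives
\[\int_\cD\sum_{1\leq u\leq U}T_a(u)\,da\ll U\cdot P\,\#A\cdot(U/P)^{1/d}.\]
By Markov's inequality, \eqref{E:ET} holds on a set of measure
\[\ll\rho^{-1}\,U\,\frac P{\#A}\,(U/P)^{1/d}\ll N^{12}P^{-1/d}\leq N^{-8}.\]
There are at most $\ell$ values of $\kappa$, so the lemma follows.
\end{proof}

\subsection{A change of variable}
Partition the good points into balls
\[\cU=a_0+Pp^\nu\Zp,\qquad p^\nu=|R_1'(a_0)|_p^{-1}\leq N.\]
Fix one ball, and put $t_j=R_j'(a_0)$ and $P'=Pp^{2\nu}\leq PN^2$. By Lemma~\ref{L:push}(1), $R_1$ is a bijection from $\cU$ onto
\[\cV=R_1(a_0)+P'\Zp\]
that preserves the normalized measures. Let $S:\cV\to\cU$ be its inverse.

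\begin{lm}\label{L:linear}
For $b\in\cV$ and $y\in\Z$, we have $Qt_1y\in P'\Zp$ and
\[R_j(S(b+Qt_1y))\equiv R_j(S(b))+Qt_jy\ (\mathrm{mod}\ q).\]
\end{lm}

\begin{proof}
Let $a=S(b)$. Since $P^2\mid Q$ and $p^\nu\mid P$, we have $Qt_1y\in P'\Zp$, $a+Qy\in\cU$ and $qp^\nu\mid Q^2$. Also $R_1'(a)\equiv t_1\pmod{Pp^\nu}$. So (T) gives
\[R_1(a+Qy)\equiv b+Qt_1y\ (\mathrm{mod}\ qp^\nu).\]
The map $S$ multiplies distances by $p^\nu$, hence $S(b+Qt_1y)\equiv a+Qy\pmod q$. Now apply (T) to $R_j$, using $R_j'(a)\equiv t_j\pmod P$.
\end{proof}

Put $\psi_\kappa=\phi_\kappa\circ S$. For each $\kappa$ and each $0\leq n<N$, we choose $w_\kappa(n)\in P'\Zp$ such that
\begin{gather}
nM\leq[w_\kappa(n)]\leq nM+M/N,\label{E:w1}\\
\psi_\kappa(b+w_\kappa(n))=\psi_\kappa(b)\quad\text{for all }b\in\cV\smallsetminus\cE_\kappa,\label{E:w2}
\end{gather}
where $\cE_\kappa$ is a set independent of $n$. There are four cases.
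\begin{itemize}
\item For $\kappa=1$, take the least multiple of $P'M_0$ that is $\geq nM$. Let $\cE_1$ be the set where $[b]\geq q-NM$.
\item For $\kappa=2$, take the least multiple of $P'$ that is $\geq nM$. Let $\cE_2$ be the union of $\cE_1$ and the set where $([b]\bmod M_0)\geq M_0-P'$.
\item For active $\kappa$, take $w_\kappa(n)=Qt_1y$, with $y$ given by \eqref{E:good} at $a_0$. Let $\cE_\kappa$ be the set where $[R_j(S(b))]\in E_\kappa$.
\item For the remaining $\kappa$, take $w_\kappa=w_2$ and $\cE_\kappa=\emptyset$.
\end{itemize}
In the first two cases, \eqref{E:w1} follows from \eqref{E:sizes}, and \eqref{E:w2} follows from the form of $\phi_1$ and $\phi_2$. In the third case, \eqref{E:w2} follows from Lemmas~\ref{L:linear} and~\ref{L:carry}.

Let $\varepsilon_\kappa(\cU)$ be the relative measure of $\cE_\kappa$ in $\cV$. As $b$ runs over $\cV$, the integer $[b]$ is uniform on one class modulo $P'$ in $[0,q)$. With \eqref{E:sizes}, this gives
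\begin{equation}\label{E:eps}
\varepsilon_1(\cU),\ \varepsilon_2(\cU)\ll N^{-\gamma}.
\end{equation}
For $\kappa\geq3$, Lemma~\ref{L:push}(2) gives
\begin{equation}\label{E:eps2}
\sum_\cU\vol(\cU)\,\varepsilon_\kappa(\cU)\ll N^{-1/(d+1)}.
\end{equation}

\subsection{Proof of Proposition~\ref{P:main}}
Let $I(\cU)$ be the average of \eqref{E:term} over $\cU$. For $n\in\{0,\dots,N-1\}^\ell$, put $w(n)=\sum_\kappa w_\kappa(n_\kappa)$. Translation by $P'\Zp$ preserves $\cV$ and its measure, so
\[I(\cU)=\E_{b\in\cV}\E_nF(\fl{[b+w(n)]/M})\prod_\kappa\psi_\kappa(b+w(n)).\]

We make two replacements. First, replace $\psi_\kappa(b+w(n))$ by $\psi_\kappa(b+w(n)-w_\kappa(n_\kappa))$, which is independent of $n_\kappa$. By \eqref{E:w2} and translation invariance, this costs at most $2\varepsilon_\kappa(\cU)$.

Second, put $x(b)=\fl{[b]/M}$. By \eqref{E:w1},
\[\fl{[b+w(n)]/M}=x(b)+n_1+\dots+n_\ell\]
unless $[b]\geq q-\ell NM$ or $([b]\bmod M)\geq M-\ell M/N$. Since $P'\leq M/N$, these exceptions have relative measure $O(N^{-\gamma})$.

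We may now apply \eqref{E:box} for each $b$, and obtain
\[|I(\cU)|\ll N^{-\gamma}+\sum_\kappa\varepsilon_\kappa(\cU)+\E_{b\in\cV}\Lambda_{\ell,N}(F;x(b))^{1/2^\ell}.\]
The integer $x(b)$ lies in $[0,X)$ and takes each value with probability at most $(M+P')/q\ll1/X$. By H\"older's inequality and positivity, the last average is $O(\Lambda_{\ell,N,X}(F)^{1/2^\ell})$. Multiply by $\vol(\cU)$ and sum over the balls. The proposition follows from \eqref{E:eps}, \eqref{E:eps2} and Lemma~\ref{L:shifts}.\qed

\section{Equidistribution in residue classes}\label{S:equi}

\begin{proof}[Proof of Theorem~\ref{T:B}]
After scaling, the $f_j$ are $1$-bounded. Let $\cF_j$ be their kernels. Each $F\in\cF_1$ is automatic and has mean zero on every infinite progression, because it is the restriction of $f_1$ to a progression. By Lemma~\ref{L:adm}(1), the tuple is $d$-admissible with $d$ independent of $p$. Choose $\gamma$ so that Lemma~\ref{L:auto} applies to the finitely many $F\in\cF_1$.

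By (T), $[R_j(a)]$ depends only on $a$ modulo $q$. So the sum over $D_q$ is $q$ times the integral in Proposition~\ref{P:main}. That integral is bounded by a fixed negative power of $N\geq q^{1/(200d)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Detect the congruences by the sequences $f_j=e(h_js_{g_j}/m_j)$ with $0\leq h_j<m_j$. These are automatic. The term with all $h_j=0$ is the main term. In any other term, reorder the indices so that $h_1\neq0$. Then $\alpha=h_1/m_1$ satisfies $(g_1-1)\alpha\notin\Z$. Under this condition, Gelfond \cite{Gel} proved that
\[\sum_{n<Y}e(\alpha s_{g_1}(n)+\theta n)=o(Y)\]
for every real $\theta$. Hence $f_1$ has mean zero on every infinite progression, and Theorem~\ref{T:B} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}]
Repeat the two proofs above with Lemma~\ref{L:adm}(2) in place of Lemma~\ref{L:adm}(1).
\end{proof}

\section{The local limit theorem}\label{S:local}

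We now assume the hypotheses of Theorem~\ref{T:C}. The set $\cD$ of Lemma~\ref{L:adm}(1) is non-empty and omits boundedly many classes modulo $p$, so $\vol(\cD)\gg1$. Averages over $a$ are taken over $\cD$, or equivalently over $D_q$. The letter $c$ denotes positive constants depending only on the $R_j$.

\subsection{A central limit theorem}
We use the method of moments, as Bassily and K\'atai \cite{BK} did for digits of polynomial values.

\begin{lm}\label{L:complete}
Let $\nu\geq1$, and let $u_1,\dots,u_r$ be integers not all divisible by $p$. Then
\[\E_ae\Big(p^{-\nu}\sum_ju_jR_j(a)\Big)\ll p^{-c\nu}.\]
\end{lm}

\begin{proof}
The polynomials $B^2R_j'$ are linearly independent. Let $\Delta\neq0$ be a maximal minor of their coefficient matrix.

Suppose $\nu\geq2$. By (T), the average over a class modulo $p^{\lceil\nu/2\rceil}$ vanishes unless $\sum u_jR_j'(a)\equiv0\pmod{p^{\fl{\nu/2}}}$ on that class. Lemma~\ref{L:small} bounds the measure of such $a$.

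Suppose $\nu=1$. We may take $p$ large, so that $p\nmid\Delta$. Then $\sum u_jR_j$ reduces modulo $p$ to a non-constant rational function of bounded degree, and Weil's bound gives $O(p^{-1/2})$.
\end{proof}

\begin{lm}\label{L:CLT}
The vector $L^{-1/2}\big(s_2([R_j(a)])-L/2\big)_{1\leq j\leq r}$ converges in distribution to $r$ independent centred Gaussians of variance $1/4$.
\end{lm}

\begin{proof}
Put $\epsilon_i(x)=(-1)^{\fl{x/2^i}}$ and $H=\fl{L^{1/3}}$. For $0\leq x<q$,
\[s_2(x)-\frac L2=-\frac12\sum_{H\leq i\leq L-H}\epsilon_i(x)+O(H).\]
Fix $t$, and let $J$ be a non-empty set of at most $t$ pairs $(j,i)$ with $H\leq i\leq L-H$. We claim that
\begin{equation}\label{E:walsh}
\E_a\prod_{(j,i)\in J}\epsilon_i([R_j(a)])\ll_tL^{O_t(1)}2^{-cH}.
\end{equation}
Given this, every mixed moment of the normalized sums over $i$ differs by $o(1)$ from the corresponding moment for independent random signs, and the lemma follows.

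Let $W_j$ be the product of the $\epsilon_i$ with $(j,i)\in J$, and write
\[W_j(x)=\sum_{u\bmod q}\widehat W_j(u)e(ux/q)\qquad(0\leq x<q).\]
Each $\epsilon_i$ is a combination of exponentials $e(\theta x)$ whose coefficients have total modulus $O(L)$. Each $e(\theta x)$ on $[0,q)$ has Fourier coefficients modulo $q$ of total modulus $O(L)$. Hence $\sum_u|\widehat W_j(u)|\ll_tL^{t+1}$.

Insert these expansions in \eqref{E:walsh}. By Lemma~\ref{L:complete}, the terms in which some $u_j/q$ has reduced denominator $>2^{H/3}$ satisfy the bound.

For the other terms, choose $j$ occurring in $J$, and let $i$ be the largest index with $(j,i)\in J$. Let $u/q$ have reduced denominator $m\leq2^{H/3}$. Put $T=2^im$ if $p$ is odd and $T=2^i$ if $p=2$. Translation by $T$ fixes $e(ux/q)$ and changes the sign of $W_j$. So the sum defining $\widehat W_j(u)$ vanishes over any $2T$ consecutive integers, and
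\[|\widehat W_j(u)|\leq2T/q\ll2^{-2H/3}.\]
There are at most $2^{H/3}$ such $u$, since their denominators are powers of $p$. This proves \eqref{E:walsh}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:C}}
We pass to the local statement by Fourier inversion, following the scheme used for primes by Drmota, Mauduit and Rivat \cite{DMR}. For $\alpha\in[-\frac12,\frac12]^r$, put
\[\chi(\alpha)=\E_ae\Big(\sum_j\alpha_j\big(s_2([R_j(a)])-L/2\big)\Big).\]
The $R_j$ are pairwise unrelated, so we may reorder them to make $|\alpha_1|$ largest. Apply Proposition~\ref{P:main} with $\cF_j=\{e(\alpha_js_2)\}$ and $\gamma=1$. Its implied constant is independent of $\alpha$. Together with Lemma~\ref{L:binary}, it gives
\[|\chi(\alpha)|\ll\exp(-cL|\alpha|^2).\]
By Lemma~\ref{L:CLT}, $\chi(\xi/\sqrt L)\to\exp(-\pi^2|\xi|^2/2)$ for each $\xi\in\R^r$. Extend $\chi$ by zero outside the cube. By dominated convergence, the same limit holds in $L^1(\R^r)$.

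Put $y=L^{-1/2}(c_j-L/2)_j$. The proportion in Theorem~\ref{T:C} equals
\[L^{-r/2}\int_{\R^r}\chi(\xi/\sqrt L)\,e(-\xi\cdot y)\,d\xi=L^{-r/2}\Big((2/\pi)^{r/2}\exp(-2|y|^2)+o(1)\Big),\]
uniformly in $y$. This is the required formula.\qed

\end{document}
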